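# Sharp minimum degree thresholds for majority edge-colourings from lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pękała and Przybyło conjectured that every simple graph of minimum degree at least $k^2$ has a $\frac1k$-majority edge-colouring with $k+1$ colours. We prove the stronger statement that such a colouring can be chosen from arbitrary lists of size $k+1$. The bound $k^2$ is best possible; the previous bound for lists was $2k^2-2k$. For multigraphs we show that the exact threshold is $k\lceil 4(k-1)/3\rceil$, with or without lists. These results follow from list theorems of Vizing type and Shannon type for colourings in which each colour may appear $f(v)\ge2$ times at a vertex $v$. The Shannon-type theorem also proves a conjecture of Aboulker, Aubian and Huang.

## 1. Introduction

Multigraphs are finite and have no loops. We write $\mu(uv)$ for the number of edges joining $u$ and $v$, and put $\mu(v)=\max_u\mu(uv)$ and $\mu(G)=\max_v\mu(v)$. An edge-colouring is a *$\frac1k$-majority edge-colouring* if every colour appears on at most $d(v)/k$ of the edges at each vertex $v$.

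### Previous results

The following was known for simple graphs of minimum degree $\delta$.

- Bock, Kalinowski, Pardey, Pilśniak, Rautenbach and Woźniak [3] showed that $k+1$ colours suffice when $\delta$ is large, and that $\delta\ge4$ is enough for $k=2$. They also showed that $k+2$ colours suffice when $\delta\ge k(k-1)$.
- Pękała and Przybyło [10] showed that $k+1$ colours suffice when $\delta\ge\frac32k^2+\frac12kj+\frac12k$, where $k+1=2^n+j$ and $0\le j<2^n$. In particular $\delta\ge\frac74k^2+\frac12k$ is enough. They showed that $\delta\ge k^2-1$ is not enough, conjectured that $\delta\ge k^2$ is, and proved this for $k\le4$.
- The same authors [11] showed that lists of size $k+1$ suffice when $\delta\ge2k^2-2k$.

### New results

**Theorem 1.** *Let $k\ge2$. A multigraph $G$ has a $\frac1k$-majority edge-colouring from any lists of size $k+1$ in each of the following cases:*

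*(a) $\delta(G)\ge k^2$ and $G$ is simple or, more generally, $\mu(G)\le k$;*

*(b) $\delta(G)\ge k\lceil4(k-1)/3\rceil$.*

*For every $k$, neither degree bound can be lowered, even when all lists are equal.*

We also determine the thresholds for longer lists.

**Theorem 2.** *Let $k\ge2$ and $r\ge1$. A multigraph $G$ has a $\frac1k$-majority edge-colouring from any lists of size $k+r$ in each of the following cases:*

*(a) $r<k$, $G$ is simple and $\delta(G)\ge k\lceil k/r\rceil$;*

*(b) $\delta(G)\ge km$, where $m$ is the least positive integer with $r\lfloor3m/2\rfloor\ge2k-2$.*

*For all such $k$ and $r$, neither degree bound can be lowered, even when all lists are equal.*

Both theorems come from more general statements. Let $G=(V,E)$, let $f$ be a positive integer function on $V$, and let $q$ be a positive integer. An *$f$-colouring* is an edge-colouring in which every colour appears at most $f(v)$ times at each vertex $v$. We call $G$ *$(f,q)$-choosable* if it has an $f$-colouring from any assignment of lists of size $q$ to its edges.

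**Theorem 3 (Vizing type).** *A multigraph $G$ is $(f,q)$-choosable in each of the following cases:*

*(i) $f(v)\ge2$ and $d(v)+\mu(v)\le qf(v)$ for all $v$;*

*(ii) for some integer $m\ge3$, we have $f(v)\ge m$ and $d(v)+\mu(v)/m\le qf(v)$ for all $v$.*

**Theorem 4 (Shannon type).** *Let $a\ge b\ge0$ be integers with $a+2b\ge q-1$. Suppose that $f(v)\ge2$ for all $v$, that $d(v)+a\le qf(v)$ when $f(v)$ is odd, and that $d(v)+b\le qf(v)$ when $f(v)$ is even. Then $G$ is $(f,q)$-choosable.*

Hakimi and Kariv [6] proved that an $f$-colouring with $q$ colours exists whenever $d(v)+\mu(v)\le qf(v)$ for all $v$. Theorem 3(i) is the list version of their theorem for $f\ge2$. The excluded case $f\equiv1$ contains Vizing's conjecture that simple graphs have list chromatic index at most $\Delta+1$, which we do not address.

The non-list conjecture of [10] already follows from the Hakimi–Kariv theorem with $f(v)=\lfloor d(v)/k\rfloor$, by inequality (2) below. This seems to have gone unnoticed. That theorem gives neither the list results nor the multigraph thresholds, and we do not use it.

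For a further application, let $\mathrm{ch}'_m(G)$ be the least $q$ for which $G$ is $(f,q)$-choosable with $f\equiv m$. For even $m$ it equals $\lceil\Delta/m\rceil$ [7, 2].

**Corollary 5.** *For odd $m\ge3$, every multigraph $G$ with maximum degree $\Delta\ge1$ satisfies*
$$\mathrm{ch}'_m(G)\le\left\lceil\frac{\Delta}{m}+\frac{\mu(G)}{m^2}\right\rceil\qquad\text{and}\qquad\mathrm{ch}'_m(G)\le\left\lceil\frac{3\Delta-1}{3m-1}\right\rceil .$$

Aboulker, Aubian and Huang [1] proved the second bound without lists, showed that it is tight, and conjectured the list version. For $m=1$ the list version is a theorem of Borodin, Kostochka and Woodall [4]. The first bound strengthens the non-list bound $\lceil(\Delta+\mu(G))/m\rceil$ noted in [1].

### Method and quoted results

We orient $G$, split each vertex into sources and sinks of degree at most $q$, and apply the following theorem.

**Galvin's theorem [5].** *A bipartite multigraph of maximum degree at most $q$ has a proper edge-colouring from any lists of size $q$.*

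This scheme is used in [11] with Eulerian orientations, which waste capacity at vertices where $f$ is odd. Our new ingredient is to control the out-degrees modulo $q$ instead. For Theorem 3 we use the extension lemma for modulo orientations of Lovász, Thomassen, Wu and Zhang [9], whose proof we include. For Theorem 4 we reduce to a maximum cut argument, in the spirit of [4].

Besides Galvin's theorem, we quote only the result of [4] that a multigraph has a proper edge-colouring from any lists of size $\lfloor3\Delta/2\rfloor$. It is needed only for the case $m=1$ of Theorem 2(b).

## 2. From colourings to orientations

Theorems 3 and 4 are trivial for $q=1$, so fix $q\ge2$.

For a vertex set $X$, let $d(X)$ be the number of edges with exactly one end in $X$. For the vertex functions $s,\beta,\partial$ introduced below, the value on $X$ is the sum of the values on its elements. Given an orientation, $\partial(v)$ is the out-degree of $v$ minus its in-degree. Thus $\partial(X)$ is the net number of edges leaving $X$.

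To *lift* two edges $xv,vy$ with $x\ne y$ is to replace them by one edge $xy$. To *contract* a vertex set is to identify its vertices and delete the resulting loops.

An *instance* is a triple $(G,s,T)$, where $G=(V,E)$ is a multigraph, $s:V\to\mathbb Z_{\ge0}$, $T\subseteq V$, and
$$d(v)+s(v)\equiv q\,\mathbf 1_T(v)\pmod 2\qquad\text{for all }v\in V.\tag{1}$$
A set $X\subseteq V$ is *odd* or *even* according to the parity of $|X\cap T|$.

Let $G^+$ be obtained from $G$ by adding a vertex $z$ and joining it to each $v\in V$ by $s(v)$ *slack edges*. For an instance, $d$ always refers to $G$, so exactly $d(X)+s(X)$ edges of $G^+$ have one end in $X\subseteq V$. A *solution* is an orientation of $G^+$ with
$$\partial(v)\equiv q\,\mathbf 1_T(v)\pmod{2q}\qquad\text{for all }v\in V.$$

If $d(v)\le qf(v)$ for all $v$, the *instance of $(G,f)$* is given by
$$s(v)=qf(v)-d(v),\qquad T=\{v:f(v)\text{ is odd}\}.$$

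**Lemma 6.** *If the instance of $(G,f)$ has a solution, then $G$ is $(f,q)$-choosable.*

*Proof.* In a solution, each $v\in V$ has degree $qf(v)$ in $G^+$, and $\partial(v)\equiv qf(v)\pmod{2q}$. So its out-degree and in-degree, which are $(qf(v)\pm\partial(v))/2$, are both multiples of $q$.

Split $v$ into $f(v)$ vertices of degree $q$, each a source or a sink. Do this for every $v\in V$, and then delete $z$. The result is a bipartite multigraph with edge set $E$ and maximum degree at most $q$. By Galvin's theorem it has a proper edge-colouring from the given lists. In $G$, each colour then appears at most $f(v)$ times at $v$. ∎

## 3. The extension lemma

A *boundary* of a multigraph $H$ is a function $\beta:V(H)\to\mathbb Z_{2q}$ with $\beta(V(H))=0$ and $\beta(v)\equiv d_H(v)\pmod2$ for all $v$. A *$\beta$-orientation* is an orientation with $\partial\equiv\beta\pmod{2q}$. When a set $X$ is contracted, the new vertex receives the value $\beta(X)$.

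Let $\|x\|\in\{0,\dots,q\}$ be the distance from $x$ to $2q\mathbb Z$. Define the *excess* of $X\subseteq V(H)$ by
$$\varepsilon(X)=d_H(X)-\|\beta(X)\|-(2q-2).$$
The excess is an even integer, and complementary sets have the same excess.

The next lemma and its proof are due to Lovász, Thomassen, Wu and Zhang [9], refining Thomassen [12]; see [8] for the formulation modulo $2q$. We give the proof so that both parities of $q$ are explicitly covered.

**Lemma 7.** *Let $\beta$ be a boundary of $H$, let $w\in V(H)$, and put $U=V(H)\setminus\{w\}$. Suppose that*

- *$\varepsilon(U)\le0$, and*
- *$\varepsilon(X)\ge0$ for all nonempty $X\subsetneq U$, except possibly for one singleton $\{v_0\}$ with $\beta(v_0)=0$.*

*Then every orientation of the edges at $w$ with $\partial(w)\equiv\beta(w)\pmod{2q}$ extends to a $\beta$-orientation of $H$.*

*Proof.* Call a counterexample *minimal* if it minimises $|V(H)|+|E(H-w)|$. Every counterexample has $|U|\ge2$, since both $\partial$ and $\beta$ sum to zero. We prove four claims about every minimal counterexample.

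**Claim 1.** *If $X\subsetneq U$ and $|X|\ge2$, then $\varepsilon(X)\ge2$.*

Otherwise $\varepsilon(X)=0$. Contracting $X$ preserves the hypotheses. By minimality we can therefore orient all edges not inside $X$, extending the given orientation, so that every vertex outside $X$ has the correct value of $\partial$.

Now contract $V(H)\setminus X$ in $H$ instead, and let the new vertex play the role of $w$, with its edges oriented as just found. The hypotheses hold with $X$ in place of $U$. By minimality the orientation extends to the edges inside $X$, a contradiction.

**Claim 2.** *We have $\beta(v)\ne0$ for all $v\in U$. In particular, there is no exceptional singleton.*

Suppose $\beta(v)=0$, choosing $v=v_0$ if there is an exceptional singleton. Then $d_H(v)$ is even.

Suppose first that $v$ has distinct neighbours $x,y$. Lift $xv,vy$. If one of these edges is incident with $w$, the new edge inherits its direction at $w$. The excesses of $U$ and of all singletons other than $\{v\}$ are unchanged, and every excess drops by at most $2$. By Claim 1 the hypotheses still hold, with $\{v\}$ as the possible exception. Minimality gives an extension, and undoing the lift gives one for $H$, a contradiction.

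If $w$ is the only neighbour of $v$, then $\varepsilon(U\setminus\{v\})=\varepsilon(U)-d_H(v)<0$, a contradiction.

So $v$ is isolated or has a single neighbour, which lies in $U$. Orient half of the edges at $v$ in each direction and delete $v$. The excess of $\{w\}$ is unchanged. The new excess of a nonempty set $X\subsetneq U\setminus\{v\}$ equals $\varepsilon(X)$ or $\varepsilon(X\cup\{v\})$, so it is nonnegative. Minimality again gives a contradiction.

**Claim 3.** *$H-w$ is connected.*

Suppose $U$ is partitioned into nonempty sets $A,B$ with no edges between them. The triangle inequality for $\|\cdot\|$ gives $\varepsilon(U)\ge\varepsilon(A)+\varepsilon(B)+2q-2>0$, a contradiction.

**Claim 4.** *Either $\beta(v)\in\{1,\dots,q-1\}$ for all $v\in U$, or $-\beta(v)\in\{1,\dots,q-1\}$ for all $v\in U$.*

Otherwise, by Claims 2 and 3 and since $|U|\ge2$, some edge $xy$ of $H-w$ has $\beta(x),-\beta(y)\in\{1,\dots,q\}$. Delete this edge, decrease $\beta(x)$ by $1$ and increase $\beta(y)$ by $1$. The excesses of $U$ and of all singletons are unchanged, and every excess drops by at most $2$. By Claim 1 and minimality there is an extension. Restoring the edge, directed from $x$ to $y$, gives a contradiction.

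Now choose a minimal counterexample with $D=d_H(w)$ as small as possible. By Claim 4, after reversing the given orientation and negating $\beta$ if necessary, we have $\beta(v)\in\{1,\dots,q-1\}$ for all $v\in U$.

Suppose some edge is directed from a vertex $x$ to $w$. Delete it, decrease $\beta(x)$ by $1$ and increase $\beta(w)$ by $1$. The excess of $U$ does not increase, the excesses of singletons in $U$ are unchanged, and every excess drops by at most $2$. By Claim 1 we obtain a minimal counterexample with smaller $D$, which is impossible.

Hence all edges at $w$ leave $w$, and $\beta(w)\equiv D\pmod{2q}$. The inequality $\varepsilon(U)\le0$ now reads $D\le2q-2+\|D\|$, which forces $D<2q$.

We modify $H$ as follows. If $D>0$, replace one edge from $w$ to some vertex $x$ by $q-1$ edges directed from $x$ to $w$. If $D=0$, pick any $x\in U$ and add $q$ edges directed from $x$ to $w$. In both cases increase $\beta(x)$ by $q$ and decrease $\beta(w)$ by $q$. This gives a boundary that agrees with the new orientation at $w$. Let $\varepsilon'$ be the new excess.

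If $D>0$, then $\varepsilon'(U)=D-q-|D-q|\le0$. If $D=0$, then $\varepsilon'(U)=2-2q\le0$. Subsets of $U$ avoiding $x$ keep their excess. If $x\in X\subsetneq U$, then $d_H(X)$ grows by at least $q-2$, and $\|\beta(X)\|$ is replaced by $q-\|\beta(X)\|$. So, in terms of the old boundary,
$$\varepsilon'(X)\ge\varepsilon(X)+2\|\beta(X)\|-2\ge0.$$
The last inequality follows from Claim 2 if $X=\{x\}$, and from Claim 1 otherwise.

Thus the hypotheses still hold. An orientation of $H-w$ solves the new problem exactly when it solves the old one, so we again have a minimal counterexample. In it, $\beta(x)\in\{q+1,\dots,2q-1\}$, while the other vertices of $U$ have values in $\{1,\dots,q-1\}$. This contradicts Claim 4. ∎

## 4. The Vizing-type theorem

**Proposition 8.** *An instance has a solution if every nonempty $X\subseteq V$ with $s(X)\le q-2$ satisfies*
$$d(X)+s(X)\ge\begin{cases}3q-2&\text{if }X\text{ is odd},\\2q-2&\text{if }X\text{ is even}.\end{cases}$$

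*Proof.* We use induction on $|V|$, the case $V=\emptyset$ being trivial. Put $\beta(v)=q\,\mathbf 1_T(v)$ for $v\in V$, and $\beta(z)=-q|T|$. By (1) this is a boundary of $G^+$, and the solutions are exactly the $\beta$-orientations. The hypothesis says that every nonempty $X\subseteq V$ has $s(X)\ge q-1$ or $\varepsilon(X)\ge0$.

Suppose first that $\varepsilon(X)\ge0$ for all nonempty $X\subseteq V$. By taking complements, the same holds for all nonempty proper subsets of $V\cup\{z\}$. Add an isolated vertex $w$ with $\beta(w)=0$ to $G^+$ and apply Lemma 7.

Otherwise, let $X\subseteq V$ be an inclusion-minimal nonempty set with $\varepsilon(X)<0$. Then $s(X)\ge q-1$. Form an instance on $G-X$, with the set $T\setminus X$, by turning every edge between a vertex $v\in V\setminus X$ and $X$ into an additional slack edge at $v$. For $Y\subseteq V\setminus X$, this does not decrease $s(Y)$ and does not change $d(Y)+s(Y)$. By induction the new instance has a solution. This orients all edges of $G^+$ that meet $V\setminus X$, correctly at every vertex of $V\setminus X$.

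Next we orient the $s(X)$ edges between $X$ and $z$. The possible choices give $s(X)+1\ge q$ values of $\partial(X)$, in steps of $2$, all with the parity of $\beta(X)$. So some choice gives $\partial(X)\equiv\beta(X)\pmod{2q}$.

Finally, contract $V(G^+)\setminus X$ to a vertex $w$. By the choice of $X$, Lemma 7 applies with $U=X$. It orients the edges inside $X$ and completes the solution. ∎

**Proof of Theorem 3.** By Lemma 6, it suffices to check the hypothesis of Proposition 8 for the instance of $(G,f)$. Let $X\subseteq V$ be nonempty with $s(X)\le q-2$.

(i) Here $\mu(uv)\le s(v)$ for all $u\ne v$. Choose $u\in X$ with $f(u)$ largest. Then $f(u)\ge2$, and $f(u)\ge3$ if $X$ is odd. Counting in $d(X)$ only the edges at $u$, we get
$$d(X)+s(X)\ge d(u)+s(u)+\sum_{v\in X\setminus\{u\}}\bigl(s(v)-\mu(uv)\bigr)\ge qf(u),$$
which is enough.

(ii) Here $\mu(uv)\le ms(v)$ for all $u\ne v$. Hence
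$$\begin{aligned}
d(X)+s(X)&=\sum_{u\in X}\Bigl(qf(u)-\sum_{v\in X\setminus\{u\}}\mu(uv)\Bigr)\\
&\ge mq|X|-m(|X|-1)s(X)\\
&=mq+m(|X|-1)(q-s(X))\ \ge\ 3q. \qquad ∎
\end{aligned}$$

## 5. The Shannon-type theorem

For an instance and a set $X\subseteq V$, put $c(X)=d(X)+2s(X)$.

**Proposition 9.** *An instance has a solution if it satisfies the following conditions:*

- *(S1) $3s(v)\ge q-1$ for all $v\in T$;*
- *(S2) $s(X)\ge q-1$ for all odd $X$ with $|X|\ge3$;*
- *(S3) $c(X)\ge2q-1$ for all odd $X$ with $|X|\le2$.*

*Proof.* These conditions imply $c(X)\ge2q-1$ for every odd set $X$. Indeed, let $X$ be odd with $|X|\ge3$. Then $s(X)\ge q-1$, and $d(X)+s(X)\equiv q\pmod2$ by (1). Hence $d(X)+s(X)\ge q$, and so $c(X)\ge2q-1$.

Take a counterexample with $|V|+|E|$ minimum.

**Step 1.** *For distinct $u,x\in V$ we have $\mu(ux)\le q-2$. If $u\notin T$, then also $2\mu(ux)\le d(u)+s(u)-2$.*

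Contract $\{u,x\}$ to a vertex with slack $s(u)+s(x)$, and put this vertex in $T$ exactly when $\{u,x\}$ is odd. We obtain an instance satisfying (S1) and (S2). It satisfies (S3) by the opening observation, so by minimality it has a solution.

This solution orients all edges of $G^+$ except those joining $u$ and $x$. It is correct at all other vertices of $V$, and $\partial(u)+\partial(x)$ has the correct residue modulo $2q$. So we get a solution of the original instance if the remaining $\mu(ux)$ edges can be oriented to make $u$ correct.

By (1), this is possible if $\mu(ux)\ge q-1$. If $u\notin T$, then $u$ has even degree $d(u)+s(u)$ in $G^+$, and we can achieve $\partial(u)=0$ whenever $\mu(ux)$ is at least half of this degree. Both inequalities follow.

**Step 2.** *Every odd set $X$ with $|X|=2$ has $c(X)\ge2q+1$.*

Write $X=\{u,x\}$ with $u\notin T$ and $x\in T$. By Step 1 and (S3),
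$$c(X)=c(x)+d(u)+2s(u)-2\mu(ux)\ge c(x)+2\ge2q+1.$$

**Step 3.** *If $u\notin T$ or $c(u)\ge2q+1$, then $u$ has at most one neighbour in $G$.*

Otherwise lift two edges $xu,uy$ of $G$ with $x\ne y$. This preserves (1), (S1) and (S2). Every value $c(X)$ drops by at most $2$, and $c(v)$ is unchanged for $v\ne u$. By Step 2 and the assumption on $u$, condition (S3) is preserved too. By minimality there is a solution, and undoing the lift gives a contradiction.

**Step 4.** *$T=V$.*

Suppose $u\notin T$. By Step 3, either $d(u)=0$ or all edges at $u$ go to one vertex $x$. In both cases $d(u)\le s(u)$, using Step 1 in the second case.

Delete $u$, turning its edges in $G$ (if any) into additional slack edges at $x$. This preserves (1), and no value $s(X)$ or $c(X)$ with $X\subseteq V\setminus\{u\}$ decreases. So the smaller instance has a solution. Give the edges $xu$ the directions of the corresponding slack edges. Since $d(u)\le s(u)$ and $d(u)+s(u)$ is even, the slack edges at $u$ can be oriented so that $\partial(u)=0$. This is a solution of the original instance, a contradiction.

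**Step 5.** *Every $v\in V$ satisfies $2(q-s(v))-1\le d(v)\le q+s(v)$.*

The lower bound is (S3). If $c(v)\ge2q+1$, then $d(v)\le q-2$ by Steps 3 and 1. Otherwise, by (S1),
$$d(v)\le2q-2s(v)\le q+s(v)+1.$$
Since $d(v)\equiv q+s(v)\pmod2$, the upper bound follows.

**Step 6.** *Construction of a solution.*

Let $(A,B)$ be a maximum cut of $G$, and let $h(v)$ be the number of cut edges at $v$. By maximality, $\lceil d(v)/2\rceil\le h(v)\le d(v)$. Step 5 therefore gives $|h(v)-q|\le s(v)$.

Direct all cut edges from $A$ to $B$. Orient the remaining edges of $G$ so that, among them, the in-degree and out-degree of every vertex differ by at most $1$. (To do so, join the vertices of odd degree to an auxiliary vertex and follow Euler tours.)

Let $\partial_G$ refer to this orientation of $G$. For $v\in A$ we have $|\partial_G(v)-q|\le s(v)+1$. By (1), $\partial_G(v)-q\equiv s(v)\pmod2$, so in fact $|\partial_G(v)-q|\le s(v)$. Hence the slack edges at $v$ can be oriented so that $\partial(v)=q$. Symmetrically, we can achieve $\partial(v)=-q$ for every $v\in B$. As $T=V$, this is a solution, which is the final contradiction. ∎

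**Proof of Theorem 4.** By Lemma 6, it suffices to check (S1)–(S3) for the instance of $(G,f)$. We have $s\ge a$ on $T$ and $s\ge b$ everywhere. Since $3a\ge a+2b\ge q-1$, conditions (S1) and (S2) hold.

If $v\in T$, then $f(v)\ge3$, so $c(v)\ge qf(v)\ge3q$.

Now let $X=\{x,y\}$ be odd, with $f(x)<f(y)$. Since $\mu(xy)\le d(x)=qf(x)-s(x)$,
$$d(X)+s(X)=qf(x)+qf(y)-2\mu(xy)\ge q+2s(x)\ge q+b.$$
Also $s(X)\ge a+b$. Hence $c(X)\ge q+a+2b\ge2q-1$, which proves (S3). ∎

**Proof of Corollary 5.** The first bound is Theorem 3(ii) with $f\equiv m$. For the second, put $q=\lceil(3\Delta-1)/(3m-1)\rceil$. Then $3(qm-\Delta)\ge q-1$, so Theorem 4 applies with $a=b=qm-\Delta$. ∎

## 6. Majority edge-colourings

Put $q=k+r$ and $f(v)=\lfloor d(v)/k\rfloor$. The $\frac1k$-majority edge-colourings are exactly the $f$-colourings. Since $d(v)\le kf(v)+k-1$,
$$qf(v)-d(v)\ge rf(v)-k+1.\tag{2}$$

### Proof of Theorem 2

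**Sufficiency in (a).** We have $f(v)\ge\lceil k/r\rceil\ge2$, so (2) gives $d(v)+1\le qf(v)$. Theorem 3(i) applies.

**Sufficiency in (b).** We have $f(v)\ge m$ for all $v$. Suppose first that $m\ge2$. Put $b=rm-k+1$. This is nonnegative, since $rm\ge\frac43(k-1)$. Put $a=b$ if $m$ is odd, and $a=b+r$ if $m$ is even. By (2), the degree conditions of Theorem 4 hold. For both parities of $m$,
$$a+2b-(q-1)=2\bigl(r\lfloor3m/2\rfloor-(2k-2)\bigr)\ge0,$$
so Theorem 4 applies.

If $m=1$, then $q\ge3k-2=\lfloor3(2k-1)/2\rfloor$. Split each vertex $v$ into $f(v)$ vertices of degree at most $2k-1$. By [4], the resulting multigraph has a proper edge-colouring from the lists. This is an $f$-colouring of $G$.

**Sharpness in (a).** Put $t=\lceil k/r\rceil-1\ge1$ and $D=kt+k-1=k\lceil k/r\rceil-1$. Each colour may appear at most $t$ times at a vertex of degree $D$. Since $rt\le k-1$, we have $qt\le D$. If $qt<D$, then $K_{D+1}$ cannot be coloured with $q$ colours.

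So let $qt=D$. Then each of the $q$ colours must appear exactly $t$ times at every vertex of degree $D$. If $t$ is odd and $D$ is even, this is impossible in $K_{D+1}$, which has odd order.

In the remaining cases, $t$ is even or $D$ is odd, and we use the construction of [10]. Remove a Hamilton cycle from $K_{D+2}$ and add a vertex $u$ adjacent to all other vertices. These have degree $D$, while $d(u)=D+2>qt$ and $f(u)=t+1$. So some colour appears exactly $t+1$ times at $u$. The degree sum of that colour class is
$$(D+2)t+(t+1)=(D+3)t+1,$$
which is odd, a contradiction.

**Sharpness in (b).** If $m=1$, take $K_k$. Otherwise put $t=m-1\ge1$ and $D=km-1=kt+k-1$. By the minimality of $m$,
$$M:=k\lfloor3t/2\rfloor+2k-2>q\lfloor3t/2\rfloor.\tag{3}$$

If $t$ is even, take a triangle with edge multiplicities $kt/2$, $kt/2+k-1$ and $kt/2+k-1$. It has $M$ edges. Its degrees are $D,D,D+k-1$, so the values of $f$ are $t,t,t+1$.

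If $t$ is odd, then $D$ is odd. Take two disjoint triangles, each with edge multiplicities $(D-1)/2$, $(D-1)/2$ and $(D+1)/2$, and join their two vertices of degree $D-1$ by an edge. This multigraph is $D$-regular, so $f\equiv t$. Each triangle has $(3D-1)/2=M$ edges.

In both cases the minimum degree is $D$, and each colour can appear on at most $\lfloor3t/2\rfloor$ edges of a triangle. By (3), $q$ colours do not suffice. ∎

### Proof of Theorem 1

Take $r=1$ in Theorem 2. The least $m$ with $\lfloor3m/2\rfloor\ge2k-2$ is $\lceil4(k-1)/3\rceil$. This gives part (b), part (a) for simple graphs, and both sharpness statements.

It remains to prove (a) when $\mu(G)\le k$. For $k=2$ this follows from (b), whose degree bound is $4$. For $k\ge3$ we have $f(v)\ge k$, so (2) gives
$$d(v)+\mu(v)/k\le d(v)+1\le(k+1)f(v).$$
Theorem 3(ii) applies with $m=k$. ∎

## 7. Two further remarks

**Theorem 3(ii) is sharp for every odd $m$.** For $f\equiv m$ and maximum degree $qm-t$, the theorem allows edge multiplicities up to $mt$. For no integer $t\ge1$ can this be raised to $mt+1$.

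To see this, put $n=(m-1)t+2m+1$, which is odd, and $q=nt+2$. Replace every edge of $K_n$ by $mt+1$ parallel edges. The resulting multigraph is regular of degree $(mt+1)(n-1)=qm-t$, and it has
$$\frac{n(qm-t)}2=q\,\frac{nm-1}2+1$$
edges. Each colour class of an $f$-colouring has at most $(nm-1)/2$ edges, so $q$ colours do not suffice.

**Arbitrary tolerance.** Let $\alpha\in(0,1)$ with $\alpha q>1$. By [11], a simple graph with $\delta\ge(2q-2)/(\alpha q-1)$ can be edge-coloured from lists of size $q$ so that each colour appears at most $\alpha d(v)$ times at each vertex $v$. Theorem 3(i) shows that
$$\delta\ge\max\Bigl\{\frac{q}{\alpha q-1},\ \frac2\alpha\Bigr\}$$
is enough. Indeed, take $f(v)=\max\{2,\lceil(d(v)+1)/q\rceil\}$. Then $f(v)\le\max\{2,\,d(v)/q+1\}\le\alpha d(v)$.
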